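\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title[Del Pezzo fibrations of degree $4$]{On Del Pezzo fibrations of degree $4$\\
with Euler characteristic $-4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a standard Del Pezzo fibration of degree $4$ over
$\PP^1$ with topological Euler characteristic $-4$ is birational either to a
quadric or to a nonsingular cubic threefold. Both cases occur. Thus Shramov's
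theorem that all such fibrations are rational is false as stated: the rational
ones are exactly the Fano ones. We also correct and simplify his criterion of
nonsingularity for an intersection of two fiberwise quadrics in a scroll.
\end{abstract}

\maketitle

\section{Introduction}

A threefold fibered over $\PP^1$ in Del Pezzo surfaces of degree at least $5$ is
always rational. In degree $4$ the answer is almost determined by the topological
Euler characteristic $\chi$.

\begin{theorem*}[Alexeev, see~\cite{Alexeev}]
A standard\footnote{The definition is recalled in section~\ref{setup}.} Del Pezzo
fibration $X$ of degree $4$ over $\PP^1$ is rational for $\chi(X)\in\{0,-8\}$ and
nonrational for $\chi(X)\notin\{0,-4,-8\}$. For $\chi(X)=-4$ it is rational
exactly when its intermediate Jacobian is the Jacobian of a curve.
\end{theorem*}

The main result of Shramov~\cite[Theorem~1.1]{Shramov}, quoted for instance
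in~\cite[Theorem~1.1]{Cheltsov}, asserts that $\chi(X)=-4$ always implies
rationality. \emph{This assertion is false, so it cannot be proved as stated.}
Example~\ref{example} is an explicit counterexample, and Remark~\ref{remark:gap}
locates the faulty step. We prove the following complete answer under the same
hypotheses.

\begin{theorem}\label{theorem:rationality}
Let $X$ be a standard Del Pezzo fibration of degree $4$ over $\PP^1$ with
$\chi(X)=-4$. If $-K_X$ is ample, then $X$ is birational to a quadric and is
rational. Otherwise $X$ is birational to a nonsingular cubic threefold and is not
rational. Both cases occur, and every nonsingular cubic threefold arises in the
second one.
\end{theorem}

The two families are known. Their numerical data were found
in~\cite[Lemma~2.4]{Shramov}. The links with the quadric and the cubic appear in
Takeuchi's classification of weak Fano
threefolds~\cite[(2.11.3), (2.11.4)]{Takeuchi}; see also~\cite{BL} for the cubic.
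They appear again in the work of Hassett, Kresch and
Tschinkel~\cite[\S\S10--11]{HKT} on fibrations with square-free discriminant and
maximal monodromy. Our contribution is a short proof that covers all standard
fibrations. In~\cite{Shramov} the families are extracted from a nonsingularity
criterion with $25$ cases. We get them from the determinant of a single quadratic
form, and then read off the cubic from the equations. This is done in
section~\ref{application}, which is independent of
sections~\ref{preliminaries} and~\ref{proof}.

The criterion~\cite[Theorem~2.2]{Shramov} is of interest in itself, and it also
needs a correction, since a case is missing from it. We replace it by six
implications (Theorem~\ref{theorem:criterion}) and derive them from Hall's
marriage theorem. No result of~\cite{Alexeev} or~\cite{Shramov} is used in our
proofs.

\section{Definitions, notations and the statements of the results}\label{setup}

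We work over $\CC$.

\begin{definition}
A \emph{standard Del Pezzo fibration} of degree $4$ is a nonsingular projective
threefold $X$ with $\rho(X)=2$ and a morphism $\phi\colon X\to\PP^1$ whose fibers
are normal and whose general fiber is a Del Pezzo surface of degree $4$.
\end{definition}

For integers $d_1\geqslant\ldots\geqslant d_5$, the scroll
$Y=\FF(d_1,\ldots,d_5)$ is the quotient of
$(\CC^2\setminus0)\times(\CC^5\setminus0)$ by the action
$$t_j\mapsto\lambda t_j\quad(j=0,1),\qquad
x_i\mapsto\lambda^{-d_i}\mu x_i\quad(i=1,\ldots,5)$$
of $(\CC^*)^2$. Let $L$ be the class of a fiber of $Y\to\PP^1$ and $M$ the
tautological class, so that $x_i$ is a section of $M-d_iL$. Given integers
$b_1\leqslant b_2$, put
$$a_{ij}=d_i+d_j+b_1,\qquad c_{ij}=d_i+d_j+b_2.$$
These numbers are nonincreasing in $i$ and $j$, and $a_{ij}\leqslant c_{ij}$.
Sections of $2M+b_1L$ and $2M+b_2L$ have the form
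$$f_1=\sum_{i,j}\alpha_{ij}x_ix_j,\qquad f_2=\sum_{i,j}\beta_{ij}x_ix_j,$$
where $\alpha_{ij}=\alpha_{ji}$ and $\beta_{ij}=\beta_{ji}$ are forms in $t_0,t_1$
of degrees $a_{ij}$ and $c_{ij}$. A form of negative degree is zero. Replacing
$(d_i,b_j)$ by $(d_i+n,b_j-2n)$ changes neither $Y$ nor $a_{ij}$, $c_{ij}$. We
call $X=\{f_1=f_2=0\}\subset Y$ \emph{nonsingular} if $df_1$ and $df_2$ are
linearly independent at all of its points.

Every standard fibration of degree $4$ is of this form. Indeed, $-K_X$ is
$\phi$-ample because $\rho(X)=2$. A normal Gorenstein surface with ample $-K$ and
$K^2=4$ is embedded by $|-K|$ in $\PP^4$ as a complete intersection of two
quadrics~\cite[\S4]{HW}. Hence $X$ embeds in the projectivisation of
$\phi_*\omega_X^{-1}$, where it is cut out by a rank $2$ bundle of quadratic
forms. Both bundles split, since the base is $\PP^1$.

Theorem~\ref{theorem:rationality} rests on the following statement, which is
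\cite[Lemma~2.4]{Shramov} in a different normalisation. It is proved directly in
section~\ref{application}.

\begin{lemma}\label{lemma:two-families}
A standard Del Pezzo fibration of degree $4$ with $\chi(X)=-4$ can be written as
above with $b_1=0$, $b_2=1$, with $\det(\alpha_{ij})$ a nonzero constant, and with
\begin{itemize}
\item[$(X_1)$] $Y=\FF(0,0,0,0,0)$, or
\item[$(X_2)$] $Y=\FF(1,0,0,0,-1)$.
\end{itemize}
\end{lemma}

To state the criterion, consider the condition
\begin{equation}\tag{$*$}\label{star}
a_{14}=c_{55}=0\quad\text{or}\quad a_{15}=c_{44}=0.
\end{equation}

\begin{theorem}\label{theorem:criterion}
For general $f_1$ and $f_2$, the intersection $X$ is nonsingular if and only if
all of the following implications hold.
\begin{itemize}
\item[(i)] If $a_{15}<0$, then $c_{55}=0$.
\item[(ii)] If $a_{25}<0$ and $c_{55}<0$, then $a_{15}=0$.
\item[(iii)] If $c_{35}<0$, then $a_{15}=c_{25}=0$.
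\item[(iv)] If $a_{24}<0$, then \eqref{star} holds.
\item[(v)] If $c_{44}<0$, then $a_{15}=a_{24}=c_{25}=c_{34}=0$.
\item[(vi)] If $a_{33}<0$, then $a_{23}=0$ and \eqref{star} holds.
\end{itemize}
\end{theorem}

\begin{remark}
To recover the list of~\cite[Theorem~2.2]{Shramov}, normalise $d_5=0$ and sort the
solutions of (i)--(vi) as follows.
\begin{center}
\begin{tabular}{l|l}
range & cases of the list\\ \hline
$a_{55}\geqslant0$ & 1\\
$a_{55}<0\leqslant a_{44}$ & 2a--2e\\
$a_{44}<0\leqslant a_{33}$, \ $a_{24}<0$ & 3a--3c\\
$a_{44}<0\leqslant a_{33}$, \ $c_{44}<0$ & 3h, 3m\\
$a_{44}<0\leqslant a_{33}$, \ $a_{24}\geqslant0$, \ $c_{44}\geqslant0$
& 3d--3g, 3i--3l\\
$a_{33}<0$ & 4a--4f
\end{tabular}
\end{center}
Here the inequality $d_3+d_4+b_1\geqslant0$ has to be deleted from 3k and 3l. To
see that a change is needed, take $Y=\FF(2,2,1,0,0)$, $b_1=-2$, $b_2=0$. These
parameters are not in the original list. However, the divisor
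$x_1x_5+x_2x_4+x_3^2=0$ is nonsingular and $|2M|$ has no base points, so a general
$X$ is nonsingular by Bertini's theorem.
\end{remark}

\section{Preliminaries}\label{preliminaries}

We pass from $X$ to the hypersurface $y_1f_1+y_2f_2=0$ (the Cayley trick, see,
e.\,g.,~\cite{Mavlyutov}) and examine its normal derivatives along the base locus.
Artebani, Comparin and Guilbot~\cite{ACG1,ACG2} obtained quasismoothness criteria
of this kind in arbitrary toric varieties, starting from Khovanskii's theorem on
general systems of equations. For scrolls the following elementary variant of that
theorem is enough.

Call a finite family of sets \emph{deficient} if, for some $r\geqslant1$, it has
$r$ members whose union contains fewer than $r$ elements. Hall's
theorem~\cite{Hall} says that a family which is not deficient has a system of
distinct representatives.

\begin{lemma}\label{lemma:Hall}
Let $g_1,\ldots,g_n$ be polynomials on $\CC^N$ with prescribed nonempty sets of
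monomials and independent general coefficients. Suppose that each of these sets
contains all divisors of its monomials. Let $V_i$ be the set of variables
occurring in $g_i$. Then the $g_i$ have no common zero if and only if the family
$V_1,\ldots,V_n$ is deficient.
\end{lemma}

\begin{proof}
The solvable systems form a constructible set in the space of coefficients. If
some $r$ of the $g_i$ depend on fewer than $r$ variables, the map to $\CC^r$ that
they define is not dominant. For general constant terms it therefore misses $0$.
Otherwise choose distinct variables $w_i\in V_i$. The special system $g_i=w_i$ has
a zero at which its Jacobian matrix has rank $n$. By the implicit function theorem
all nearby systems are solvable, and hence so is a general one.
\end{proof}

For each $p$ with $a_{pp}<0$ we define a family $\cA_p$ of sets of variables, and
for each $p$ with $c_{pp}<0$ a family $\cC_p$. Their members are described in the
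table, where $i<p<j$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
family & member & present iff & has $t$ iff & has $x_j$ iff & has $y$ iff\\ \hline
$\cA_p$ & $A_i$ & $a_{ip}\geqslant0$ & $a_{ip}>0$ & $a_{ij}\geqslant0$ & never\\
$\cA_p$ & $B$ & $c_{pp}\geqslant0$ & $c_{pp}>0$ & $c_{pj}\geqslant0$ & never\\
$\cC_p$ & $C_i$ & $c_{ip}\geqslant0$ & $c_{ip}>0$ & $c_{ij}\geqslant0$
& $a_{ip}\geqslant0$
\end{tabular}
\end{center}
Note that $A_1\supset A_2\supset\ldots$ and $C_1\supset C_2\supset\ldots$, as far
as these are present.

\begin{lemma}\label{lemma:families}
A general $X$ is nonsingular if and only if all the families $\cA_p$ and $\cC_p$
that are defined are deficient.
\end{lemma}

\begin{proof}
The intersection $X$ is singular exactly when $\Phi=y_1f_1+y_2f_2$ has a critical
point at which each of the vectors $(t_0,t_1)$, $(x_1,\ldots,x_5)$, $(y_1,y_2)$ is
nonzero. At such a point $\Phi=0$. By symmetry it suffices to consider points with
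$t_0\neq0$. Since $\Phi$ is homogeneous, we can rescale such a point into one of
the affine spaces
$$S_{pk}=\{t_0=x_p=y_k=1,\ \ x_i=0\text{ for }i<p,\ \ y_l=0\text{ for }l>k\}.$$
The coordinates on $S_{pk}$ are $t=t_1$, the $x_j$ with $j>p$, and also $y=y_1$ if
$k=2$.

Suppose that the coefficient of $x_p^2$ in $f_k$ has nonnegative degree. Then
$\Phi|_{S_{pk}}$ has a general constant term, so $0$ is not among its finitely
many critical values. Thus $\Phi$ has no critical point on $S_{pk}$.

Otherwise $\Phi$ vanishes on the whole linear subspace given by $x_i=0$ for $i<p$
and $y_l=0$ for $l>k$. Its critical points on $S_{pk}$ are then the common zeros
of the derivatives in these $x_i$ and $y_l$. Up to constant factors these are
\begin{align*}
&\sum_{j\geqslant p}\alpha_{ij}x_j\ \ (i<p)\quad\text{and}\quad
\sum_{j,j'\geqslant p}\beta_{jj'}x_jx_{j'}&&\text{for }k=1,\\
&\sum_{j\geqslant p}(\beta_{ij}+y\alpha_{ij})x_j\ \ (i<p)&&\text{for }k=2,
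\end{align*}
with $t_0=x_p=1$. No two of them share a coefficient. Their sets of monomials are
closed under taking divisors, because $d_j\leqslant d_p$ for $j>p$ and
$b_1\leqslant b_2$. The sets of variables of the nonzero ones form $\cA_p$ for
$k=1$ and $\cC_p$ for $k=2$. Now apply Lemma~\ref{lemma:Hall}.
\end{proof}

\section{Proof of Theorem~\ref{theorem:criterion}}\label{proof}

We apply Lemma~\ref{lemma:families}, taking the values of $p$ in decreasing order.

\subsection{Case $p=5$}
We show that the families with $p=5$ are deficient if and only if (i)--(iii) hold.
For $a_{55}\geqslant0$ both statements are vacuous, so let $a_{55}<0$. The members
of $\cA_5$ are subsets of $\{t\}$, so it is deficient exactly when it has an empty
member or at least two members. If $c_{55}\geqslant0$, this means that $c_{55}=0$
or $a_{15}\geqslant0$. That is (i), while (ii) and (iii) are vacuous.

If $c_{55}<0$, it means that $a_{15}=0$ or $a_{25}\geqslant0$. That is (ii), and
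it implies (i). Assume that it holds, so that $y\in C_1\subset\{t,y\}$. For
$c_{35}\geqslant0$ the family $\cC_5$ has at least three members and is deficient.
For $c_{35}<0$ it is deficient exactly when $C_2$ is present and either
$C_2=\varnothing$ or $C_1=\{y\}$, i.\,e. when
$$c_{25}=0>a_{25}\qquad\text{or}\qquad c_{15}=c_{25}=0.$$
Both alternatives give $a_{15}=c_{25}=0$, the first by (ii) and the second by
$0\leqslant a_{15}\leqslant c_{15}$. Conversely, $a_{15}=c_{25}=0$ gives
$a_{25}=-c_{15}\leqslant0$, so one of the alternatives holds. This is (iii).

\subsection{Case $p=4$}
Assuming (i)--(iii), we show that the families with $p=4$ are deficient if and
only if (iv) and (v) hold. Again we may suppose that $a_{44}<0$.

\subsubsection{Case $c_{44}\geqslant0$}
Only $\cA_4$ is defined, and its members are subsets of $\{t,x_5\}$. If
$a_{24}\geqslant0$, it has at least three members and is deficient. If $a_{24}<0$,
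it consists of $B$ and possibly $A_1$, and by (i) some member contains $x_5$. So
it is deficient exactly when $A_1=\varnothing$, or $B=\varnothing$, or both are
present with union $\{x_5\}$. These three alternatives read
$$a_{14}=0>a_{15};\qquad c_{44}=0>c_{45};\qquad a_{14}=c_{44}=0,\ d_4=d_5.$$
Each implies \eqref{star}: the first by (i), the second by (ii), the third
directly. Conversely, \eqref{star} gives one of the first two if $d_4>d_5$, and
the third if $d_4=d_5$. This is (iv).

\subsubsection{Case $c_{44}<0$}
Here (v) implies (iv). By (i) and (iii) we have $a_{15}\geqslant0$ and
$c_{25}\geqslant0$, so $x_5\in A_1$ and $x_5\in C_2$. Suppose that $\cA_4$ and
$\cC_4$ are deficient. Since $B$ is absent, $A_2$ must be present. Thus
$a_{24}\geqslant0$ and $\{x_5,y\}\subset C_2$. Consequently $C_3$ is present, and
either $t\notin C_1$ or $C_3=\varnothing$.

If $t\notin C_1$, the four numbers in the conclusion of (v) lie between $0$ and
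$c_{14}=0$. If $C_3=\varnothing$, then $c_{34}=0$, $c_{35}<0$ and $a_{34}<0$. Now
(iii) gives $a_{15}=c_{25}=0$. The deficient family $\cA_4$ consists of $A_1$ and
$A_2$, so $t\notin A_2$, i.\,e. $a_{24}=0$.

Conversely, let the four numbers vanish. Then $d_1-d_2=d_2-d_3=d_4-d_5$. If this
difference is positive, then $A_2=C_3=\varnothing$. If it is zero, each family has
three members, all contained in $\{x_5,y\}$. In either case both families are
deficient.

\subsection{Case $p\leqslant3$}
Assuming (i)--(v), we show that the remaining families are deficient if and only
if (vi) holds. We may suppose that $a_{33}<0$. By (iv) and (v) we have
$a_{14}\geqslant0$ and $c_{34}\geqslant0$. So $\cC_3$ is not defined, and $\cA_3$
consists of $A_1$, $B$ and possibly $A_2$. Moreover $x_4\in A_1\cap B$, and
$x_5\in A_1\cup B$ by (i). Hence $\cA_3$ is deficient exactly when $A_2$ is
present and one of the following holds:
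\begin{gather*}
A_2=\varnothing;\qquad A_1\cup A_2=\{x_4\};\qquad A_2\cup B=\{x_4\};\\
A_1\cup A_2\cup B=\{x_4,x_5\}.
\end{gather*}
Each alternative gives $t\notin A_2$, i.\,e. $a_{23}=0$. Observe that
$t\notin A_1$ forces $a_{13}=a_{14}=0$, and that $t\notin B$ forces
$c_{33}=c_{34}=0$ and hence $c_{44}=0$. So the four alternatives give,
respectively,
$$a_{24}<0;\qquad a_{14}=0>a_{15};\qquad c_{44}=0>c_{35};\qquad a_{14}=c_{44}=0.$$
Now \eqref{star} follows from (iv), (i), (iii) and (i), respectively.

Conversely, assume that $a_{23}=0$ and that \eqref{star} holds. We get the first
alternative if $d_3>d_4$, the second or the third if $d_3=d_4>d_5$, and the fourth
if $d_3=d_5$. Finally $a_{22}\geqslant a_{23}=0$, so no family with $p\leqslant2$
is defined. \qed

\section{Del Pezzo fibrations of degree $4$ with $\chi(X)=-4$}\label{application}

In this section $f_1$ and $f_2$ are not assumed to be general. Put $d=\sum d_i$
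and $b=b_1+b_2$.

\begin{lemma}\label{lemma:chi}
If $X$ is nonsingular, then
$$-K_X=M+(2-d-b)L,\qquad\chi(X)=16-16d-20b.$$
\end{lemma}

\begin{proof}
The Euler sequence and the normal bundle sequence give
$$c(T_X)=\frac{(1+2L)\prod_i(1+M-d_iL)}{(1+2M+b_1L)(1+2M+b_2L)}.$$
As $L^2=0$, we find $c_1=M+(2-d-b)L$ and $c_3=-2M^3+(4-2d-4b)M^2L$. On $X$ we have
$M^2L=4$ and $M^3=4d+2b$.
\end{proof}

\begin{remark}\label{remark:lines}
In a standard fibration no surface meets the general fiber in a line. Indeed, as
$\rho(X)=2$, every divisor restricts numerically to a multiple of the hyperplane
class of the fiber, whereas a line has self-intersection $-1$.
\end{remark}

The next argument uses the degree of $\det(\alpha_{ij})$. In the language
of~\cite[\S6]{HKT}, this is the intersection number of the spectral curve with the
minimal section of a ruled surface.

\begin{proof}[Proof of Lemma~\ref{lemma:two-families}]
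By Lemma~\ref{lemma:chi} we have $4d+5b=5$. Thus $5$ divides $d$, and we may
normalise so that $d=0$. Then $b_1+b_2=1$ and $b_1\leqslant0$.

We claim that the matrix $\alpha=(\alpha_{ij})$ has nonzero determinant. Its rank
at a general point of $\PP^1$ is at least $4$, since otherwise a line of singular
points of the quadric $f_1=0$ would meet $f_2=0$ in a singular point of the
general fiber. Suppose that this rank is $4$. The kernel of $\alpha$ then defines a
section $x=v(t)$ of $Y\to\PP^1$, where the $v_i$ are forms of degrees $k-d_i$, for
some integer $k$, without common zeros. Along this section
$\partial f_1/\partial x_i=0$, and differentiating $f_1(t,v(t))=0$ gives
$\partial f_1/\partial t_j=0$ too. Since $X$ is nonsingular, the form
$f_2(t,v(t))$ has no zeros on $\PP^1$. Its degree is therefore
$$2k+b_2=0.$$
The cofactor of $\alpha_{ij}$ is a form of degree $4b_1-d_i-d_j$. It equals
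$\delta v_iv_j$, with $\delta\neq0$ independent of $i$ and $j$. As the $v_i$ have
no common zeros, $\delta$ is a polynomial, and
$$0\leqslant\deg\delta=4b_1-2k=4b_1+b_2=3b_1+1.$$
Hence $b_1=0$ and $b_2=1$. But $b_2=-2k$ is even. This contradiction proves the
claim.

So $\det\alpha$ is a nonzero form of degree $5b_1\leqslant0$. It follows that
$b_1=0$, $b_2=1$, and $\det\alpha$ is constant. A nonzero term of the determinant
gives a permutation $\sigma$ with $d_i+d_{\sigma(i)}\geqslant0$ for all $i$. These
five numbers have sum $0$, so they all vanish, and
$$(d_1,\ldots,d_5)=(m,n,0,-n,-m),\qquad m\geqslant n\geqslant0.$$
If $n\geqslant1$, then $c_{44}<0$, so $X$ contains the surface $x_1=x_2=x_3=0$,
contrary to Remark~\ref{remark:lines}. If $n=0$ and $m\geqslant2$, then
$c_{25}<0$, so $x_5$ enters $f_1$ and $f_2$ only through $x_1x_5$. Every fiber is
then singular at $(0:0:0:0:1)$, which is impossible. Thus $n=0$ and $m\leqslant1$.
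\end{proof}

Consider the case $(X_2)$, and write $z=(x_2,x_3,x_4)$. The degrees $a_{ij}$ show
that $f_1=x_1(\gamma x_5+h)-q(z)$, where $\gamma$ and the coefficients of the
quadratic form $q$ are constants, and $h$ does not involve $x_5$. Since
$\det\alpha\neq0$, we have $\gamma\neq0$ and $q$ is nondegenerate. Take
$\gamma x_5+h$ as the new $x_5$, and subtract a multiple of $f_1$ from $f_2$ to
remove the monomial $x_1x_5$. The equations become
\begin{equation}\label{normal-form}
f_1=x_1x_5-q(z),\qquad f_2=x_5\ell(z)+g_1+x_1g_2+x_1^2g_3.
\end{equation}
Here $\ell$ is a linear form with constant coefficients, and $g_r$ has degree $r$
in $(t_0,t_1)$ and degree $3-r$ in $z$. In $\PP^4$ with coordinates
$(t_0:t_1:x_2:x_3:x_4)$, consider the cubic and the plane
\begin{equation}\label{cubic}
W=\{\ell q+g_1+g_2+g_3=0\},\qquad\Pi=\{t_0=t_1=0\}.
\end{equation}
Let $E=X\cap\{x_1=0\}$. Setting $x_1=1$ and eliminating $x_5=q(z)$, we obtain an
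isomorphism
\begin{equation}\label{iso}
X\setminus E\cong W\setminus\Pi.
\end{equation}

\begin{lemma}\label{lemma:cubic}
Let $X\subset\FF(1,0,0,0,-1)$ be given by any equations~\eqref{normal-form} with
$q$ nondegenerate. Then $X$ is a standard Del Pezzo fibration of degree $4$ if and
only if $W$ is a nonsingular cubic.
\end{lemma}

\begin{proof}
Write $g_1=t_0q_0(z)+t_1q_1(z)$, and let $\Gamma\subset X$ be the section
$x_1=0$, $z=0$. Along $\Gamma$ we have $df_1=x_5\,dx_1$ and $df_2=x_5\,d\ell$.
Along $\Pi$ the equation of $W$ has differential
$d(\ell q)+q_0\,dt_0+q_1\,dt_1$. If $\ell=0$, then $X$ is singular along $\Gamma$,
and $W$ is singular at the points of $\Pi$ with $q_0=q_1=0$.

So let $\ell\neq0$. Then $X$ and all its fibers are nonsingular along $\Gamma$.
The plane curve $\ell q=0$ is singular exactly where $\ell=q=0$. Hence $W$ is
nonsingular along $W\cap\Pi$ if and only if
\begin{equation}\label{no-zero}
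q,\ \ell,\ q_0,\ q_1\quad\text{have no common zero }z\neq0.
\end{equation}

Suppose that $X$ is standard. If $z^0\neq0$ were a common zero, $X$ would contain
the surface $\{x_1=0,\ z\in\CC z^0\}$, contrary to Remark~\ref{remark:lines}. So
\eqref{no-zero} holds. Together with~\eqref{iso} this shows that $W$ is
nonsingular.

Conversely, suppose that $W$ is nonsingular, so that \eqref{no-zero} holds. At a
point of $E\setminus\Gamma$ we have $z\neq0$ and $q(z)=0$. There
$df_1=x_5\,dx_1-dq$ is nonzero and does not involve $dx_5,dt_0,dt_1$. The
coefficients of these three differentials in $df_2$ are $\ell,q_0,q_1$, which do
not all vanish. In view of~\eqref{iso}, the threefold $X$ is nonsingular.

The same computation shows that a fiber can be singular at a point of $E$ only if
$\ell=q=0$ there. These equations define at most two lines of the fiber. Each of
them meets $\Gamma$, so it contains only finitely many singular points.
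Outside $E$ the fiber is an open subset of a hyperplane section of $W$, and a
hyperplane section of a nonsingular cubic has isolated singularities. Thus every
fiber is a complete intersection of two quadrics with isolated singularities, and
is therefore connected and normal.

Finally, $E$ is given by $q=x_5\ell+t_0q_0+t_1q_1=0$. By~\eqref{no-zero}, the
solutions $(z,x_5,t_0,t_1)$ with $z\neq0$ form a rank $2$ vector bundle over the
irreducible cone $\{q=0\}\setminus0$. The remaining points of $E$ form the curve
$\Gamma$, so the divisor $E$ is irreducible. Since $W\cap\Pi$ is a curve,
\eqref{iso} and the Lefschetz theorem give
$\operatorname{Pic}(X\setminus E)=\operatorname{Pic}(W)=\mathbb{Z}$. Hence
$\rho(X)\leqslant2$, with equality because $M$ and $L$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:rationality}]
Apply Lemma~\ref{lemma:two-families}. In both cases $-K_X=M+L$ by
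Lemma~\ref{lemma:chi}.

In the case $(X_1)$ we have $Y=\PP^1\times\PP^4$, and $-K_X$ is ample. The form
$f_1$ defines a nonsingular quadric $Q\subset\PP^4$. As $f_2$ is linear in
$t_0,t_1$, the projection $X\to Q$ is birational, and $X$ is rational. This case
is realised by blowing up the base curve of a Lefschetz pencil of quadric sections
of $Q$.

In the case $(X_2)$ the section $x_5$ of $M+L$ has no zeros on the curve $\Gamma$,
so $-K_X$ is not ample. By~\eqref{iso} and Lemma~\ref{lemma:cubic}, the variety
$X$ is birational to a nonsingular cubic threefold. No such cubic is rational, by
the theorem of Clemens and Griffiths~\cite{CG}.

Now let $W$ be any nonsingular cubic threefold. Choose a nonsingular hyperplane
section and a line on it. A general plane $\Pi$ through the line in this
hyperplane cuts $W$ in the line and a nonsingular conic. So $W$ has the
form~\eqref{cubic} with $q$ nondegenerate. By Lemmas~\ref{lemma:cubic}
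and~\ref{lemma:chi}, the equations~\eqref{normal-form} define a standard fibration
with $\chi=-4$, and it is birational to $W$.
\end{proof}

\begin{example}\label{example}
The equations
$$x_1x_5-x_2^2-x_3x_4=0,\qquad x_2x_5+t_0x_3^2+t_1x_4^2+(t_0^3+t_1^3)x_1^2=0$$
define in $\FF(1,0,0,0,-1)$ a nonrational standard fibration with $\chi=-4$. We
only have to check that $W$ is nonsingular. At a singular point we would have
\begin{gather*}
x_3^2=-3t_0^2,\qquad x_4^2=-3t_1^2,\qquad x_3x_4=-3x_2^2,\\
x_2x_4=-2t_0x_3,\qquad x_2x_3=-2t_1x_4.
\end{gather*}
If $x_3x_4=0$, these force all coordinates to vanish. Otherwise $t_0t_1\neq0$, and
the last two equations give $x_2^2=4t_0t_1$. Then $x_3^2x_4^2$ equals both
$9t_0^2t_1^2$ and $144t_0^2t_1^2$, which is absurd.
\end{example}

\begin{remark}\label{remark:gap}
The cubic $W$ also appears in the proof of~\cite[Lemma~5.3]{Shramov}. There $X$ is
projected from $\Gamma$ onto a threefold $X_2'$ with a birational morphism to $W$.
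Two nodes are found on $X_2'$, and it is inferred that $W$ is singular. This
inference is the error. The threefold $X_2'$ is the blow-up of $W$ along
$W\cap\Pi$, which in general is a line and a conic meeting in two points. Blowing
up this curve creates a node over each of the two points, although $W$ is
nonsingular.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alexeev}
V.\,A.\,Alexeev, \emph{Rationality conditions for three-dimensional varieties with
sheaf of Del Pezzo surfaces of degree $4$}, Math. Notes \textbf{41} (1987),
408--411.

\bibitem{ACG1}
M.\,Artebani, P.\,Comparin, R.\,Guilbot, \emph{Quasismooth hypersurfaces in toric
varieties}, arXiv:1802.06594.

\bibitem{ACG2}
M.\,Artebani, P.\,Comparin, R.\,Guilbot, \emph{Calabi--Yau complete intersections
associated to good pairs of generalized nef partitions}, arXiv:2602.14851.

\bibitem{BL}
J.\,Blanc, S.\,Lamy, \emph{On birational maps from cubic threefolds},
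arXiv:1409.7778.

\bibitem{Cheltsov}
I.\,Cheltsov, \emph{Nonrational del Pezzo fibrations}, Adv. Geom. \textbf{8}
(2008), 441--450.

\bibitem{CG}
C.\,H.\,Clemens, P.\,A.\,Griffiths, \emph{The intermediate Jacobian of the cubic
threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem{Hall}
P.\,Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10}
(1935), 26--30.

\bibitem{HKT}
B.\,Hassett, A.\,Kresch, Yu.\,Tschinkel, \emph{On the moduli of degree $4$ Del
Pezzo surfaces}, arXiv:1312.6734.

\bibitem{HW}
F.\,Hidaka, K.\,Watanabe, \emph{Normal Gorenstein surfaces with ample
anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

\bibitem{Mavlyutov}
A.\,R.\,Mavlyutov, \emph{Cohomology of complete intersections in toric varieties},
arXiv:alg-geom/9710021.

\bibitem{Shramov}
C.\,Shramov, \emph{On rationality of nonsingular threefolds with a pencil of Del
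Pezzo surfaces of degree $4$}, arXiv:math/0701521 (the version referred to here);
Sb. Math. \textbf{197} (2006), 127--137.

\bibitem{Takeuchi}
K.\,Takeuchi, \emph{Weak Fano threefolds with del Pezzo fibration},
arXiv:0910.2188.

\end{thebibliography}

\end{document}
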